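# A short proof of the limit theorem for nearest-neighbor LASSO logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmad, Portier and Stupfler found the asymptotic distribution of the nearest-neighbor, $\ell_1$-penalized local logistic estimator of the log-odds and its gradient. Their proof rests on a functional central limit theorem under bracketing entropy. We give a short elementary proof of the full theorem. A counting argument handles the random neighborhood. One scalar expansion then gives both the Gaussian limit of the score and the quadratic approximation of the likelihood, including the bias. Separately, we give an elementary proof of their central limit theorem for general nearest-neighbor sums.

## 1. The theorem

Let $(X_i,Y_i)_{i\le n}$ be independent copies of $(X,Y)\in\mathbb R^p\times\{0,1\}$. Put $\pi(z)=P(Y=1\mid X=z)$ and $\ell=\log(\pi/(1-\pi))$. Fix $x\in\mathbb R^p$ and assume:

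- **(H1)** $X$ has a Lebesgue density $f$ that is continuous at $x$, and $f(x)>0$.
- **(H2)** $\pi$ is twice differentiable at $x$, and $0<\pi(x)<1$.

These conditions are implied by assumptions (A1) and (A2) of [1].

Let $N$ be the set of indices of the $k=k_n$ points $X_i$ nearest to $x$ in the Euclidean norm $|\cdot|$. Ties have probability zero. With $\psi(t)=\log(1+e^t)$, the local log-likelihood is

$$
L_n(a,b)=\sum_{i\in N}\Big\{Y_i\big(a+b^\top(X_i-x)\big)-\psi\big(a+b^\top(X_i-x)\big)\Big\}.
$$

For $\lambda=\lambda_n\ge0$, the estimator $(\hat a,\hat b)$ maximizes $L_n(a,b)-\lambda\|b\|_1$. Set it to zero if there is no unique maximizer.

Let $B$ be the closed unit ball of $\mathbb R^p$ and $V_p$ its volume. Vectors in $\mathbb R^{p+1}$ have coordinates $0,\dots,p$, and $e_0=(1,0,\dots,0)^\top$. Define

$$
\tau=\Big(\frac{k}{nf(x)V_p}\Big)^{1/p},\qquad U_i=\frac{X_i-x}{\tau},\qquad \xi_i=\begin{pmatrix}1\\U_i\end{pmatrix},\qquad g=\nabla\ell(x),
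$$

$$
v=\pi(x)(1-\pi(x)),\qquad \gamma=\frac{v}{p+2},\qquad \Gamma=\operatorname{diag}(v,\gamma,\dots,\gamma).
$$

The noise, the bias and the limiting penalty are

$$
W_n=\frac1{\sqrt k}\sum_{i\in N}\big(Y_i-\pi(X_i)\big)\xi_i,\qquad
T_n=\tau^2\sqrt k\,\frac{v\,\Delta\ell(x)}{2(p+2)}\,e_0,
$$

$$
J(u)=\sum_{j\ge1:\,g_j\ne0}\operatorname{sgn}(g_j)\,u_j+\sum_{j\ge1:\,g_j=0}|u_j|.
$$

**Theorem A** (Theorem 2 of [1]). *Assume (H1), (H2), and*

$$
k\to\infty,\qquad \frac{k^{1+p/2}}n\to\infty,\qquad \frac{k^{1+p/4}}n=O(1),\qquad \frac{n\lambda^p}{k^{1+p/2}}\to c\in[0,\infty).
$$

*Put $D=(cf(x)V_p)^{1/p}$ and*

$$
Q_n(u)=u^\top(W_n+T_n)-\tfrac12u^\top\Gamma u-DJ(u).
$$

*Then $W_n\Rightarrow\mathcal N(0,\Gamma)$. With probability tending to one, the penalized likelihood has a unique maximizer. Moreover,*

$$
\begin{pmatrix}\sqrt k\,(\hat a-\ell(x))\\ \tau\sqrt k\,(\hat b-g)\end{pmatrix}
=\operatorname*{arg\,max}_{u\in\mathbb R^{p+1}}Q_n(u)+o_P(1).
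$$

The function $Q_n$ separates over coordinates. With $S=W_n+T_n$, its maximizer $u^*$ is

$$
u_0^*=\frac{S_0}{v},\qquad
u_j^*=\frac1\gamma\begin{cases}S_j-D\operatorname{sgn}(g_j),&g_j\ne0,\\ \operatorname{sgn}(S_j)\,(|S_j|-D)_+,&g_j=0.\end{cases}
\tag{1}
$$

The bias constant is the one in [1], because the chain rule gives

$$
v\,\Delta\ell(x)=\Delta\pi(x)-\frac{1-2\pi(x)}{\pi(x)(1-\pi(x))}\,|\nabla\pi(x)|^2 .
$$

In [1], $T_n$ also carries a remainder $o_P(\tau^2\sqrt k)$. Since $\tau^2\sqrt k$ is bounded and (1) is Lipschitz in $S$, Theorem A holds equally with any such remainder.

## 2. Previous work and what is new

Theorem A is the main result of Ahmad, Portier and Stupfler [1]. Its limit has the form found by Knight and Fu [9] for the least-squares LASSO. Fan, Heckman and Wand [6] treated unpenalized local likelihood with a deterministic bandwidth. Ausset, Clémençon and Portier [2] gave error bounds for a nearest-neighbor least-squares LASSO.

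The only earlier proof of Theorem A that I know is the one in [1]. It passes through six lemmas, a proposition and an auxiliary theorem. Following Portier [10], it regards a local sum as a stochastic process indexed by the radius. It proves tightness and weak convergence of that process by the bracketing central limit theorem for changing function classes [11, Theorem 2.11.23], and then substitutes the random radius.

**The contribution here is a shorter proof with no empirical process theory.** The steps compare as follows.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Averages over the neighbors | Tightness of a process and asymptotics of the random radius | Counting in two nested index sets |
| Normality of $W_n$ | Functional central limit theorem | The scalar expansion (8) |
| Quadratic approximation | Separate analyses of the score, the Hessian and a cubic remainder | The same expansion (8) |
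| Uniformity in $u$ | Pointwise-to-uniform convexity lemma | Already contained in (8) |

One expansion suffices because we expand around the true log-odds $\ell(X_i)$ of each observation. The nonlinear part of its log-likelihood is then exactly the cumulant generating function of its centered label.

The individual devices are classical. Comparing the neighbors with the points in a deterministic ball is used in nearest-neighbor consistency proofs [5, Chapter 11]. Conditioning on the covariates is standard for induced order statistics [3]. The cumulant identity is a basic property of exponential families. Step 5 is the concavity argument of Hjort and Pollard [8, Lemma 2], which we write out. Their Section 5 also expands the logistic function $K_i$ defined below.

Apart from Chebyshev's inequality and bounded convergence, the proof uses one textbook fact. It is Curtiss's continuity theorem [4] combined with the Cramér–Wold device.

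> **(C)** If random vectors $R_n$ satisfy $Ee^{u^\top R_n}\to e^{u^\top\Gamma u/2}$ for every $u$, then $R_n\Rightarrow\mathcal N(0,\Gamma)$.

## 3. Proof of Theorem A

By the definition of $\tau$, the conditions on $k$ and $\lambda$ give

$$
\tau\sqrt k\to\infty,\qquad \tau^2\sqrt k=O(1),\qquad \frac{\lambda}{\tau\sqrt k}\to D.
\tag{2}
$$

In particular $\tau\to0$.

### Step 1. Counting the neighbors

Let $\varphi$ be bounded and measurable with bounded support. By (H1),

$$
\frac nk\,E\varphi(U_1)=\frac1{V_p}\int\varphi(z)\,\frac{f(x+\tau z)}{f(x)}\,dz\longrightarrow\frac1{V_p}\int\varphi .
\tag{3}
$$

Applied to $\varphi^2$, this shows that $k^{-1}\sum_{i\le n}\varphi(U_i)$ has variance $O(1/k)$. So this average tends to $V_p^{-1}\int\varphi$ in probability.

For $\varphi=\mathbf 1_{2B}$ the limit is $2^p>1$. Hence the event

$$
A_n=\{|U_i|\le2\text{ for all }i\in N\}
$$

has probability tending to one. For $\varphi=\mathbf 1_B$ we find that $I=\{i:|U_i|\le1\}$ has $k+o_P(k)$ elements.

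Both $I$ and $N$ are initial segments of the sample ordered by distance from $x$, so one contains the other. They therefore differ in only $|\#I-k|=o_P(k)$ indices. Every continuous $\varphi$ is bounded on $2B$, so

$$
\frac1k\sum_{i\in N}\varphi(U_i)=\frac1k\sum_{i\in I}\varphi(U_i)+o_P(1)\xrightarrow{P}E\varphi(U),
\tag{4}
$$

where $U$ is uniform on $B$. Since $E|U|^2=p/(p+2)$, symmetry gives $EUU^\top=\mathrm{Id}/(p+2)$. The odd moments of $U$ vanish. In particular,

$$
\Gamma_n:=\frac vk\sum_{i\in N}\xi_i\xi_i^\top\xrightarrow{P}\Gamma .
\tag{5}
$$

### Step 2. One expansion

Take $n$ so large that $0<\pi<1$ on $x+2\tau B$. In Steps 2–4, $o(1)$ denotes a term bounded on $A_n$ by a deterministic sequence tending to zero. The bound is uniform in $i\in N$, and in $t$ or $u$ ranging over any fixed bounded set.

On $A_n$, for $i\in N$, write $\ell_i=\ell(X_i)$ and $\pi_i=\pi(X_i)=\psi'(\ell_i)$. Define

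$$
K_i(h)=\psi(\ell_i+h)-\psi(\ell_i)-\pi_ih .
$$

Direct calculation gives two identities:

$$
E\big[e^{h(Y_i-\pi_i)}\mid X_1,\dots,X_n\big]=e^{K_i(h)},
\tag{6}
$$

$$
Y_i(\ell_i+h)-\psi(\ell_i+h)=\{Y_i\ell_i-\psi(\ell_i)\}+(Y_i-\pi_i)h-K_i(h).
\tag{7}
$$

We have $K_i(0)=K_i'(0)=0$ and $K_i''(h)=\psi''(\ell_i+h)$. Also $\ell_i=\ell(x)+o(1)$, and $\psi''$ is continuous with $\psi''(\ell(x))=v$. Taylor's formula therefore gives

$$
k\,K_i\big(t/\sqrt k\big)=\tfrac12vt^2+o(1).
\tag{8}
$$

### Step 3. The Gaussian limit

Given the covariates, $N$ and $A_n$ are determined and the labels are independent. By (6) and (8), on $A_n$,

$$
E\big[e^{u^\top W_n}\mid X_1,\dots,X_n\big]
=\exp\sum_{i\in N}K_i\Big(\frac{u^\top\xi_i}{\sqrt k}\Big)
=\exp\big\{\tfrac12u^\top\Gamma_nu+o(1)\big\}.
$$

For fixed $u$, the right side is bounded on $A_n$, where $|\xi_i|^2\le5$. By (5), bounded convergence and $P(A_n)\to1$,

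$$
E\exp\big(u^\top W_n\mathbf 1_{A_n}\big)\to e^{u^\top\Gamma u/2}.
$$

By (C), $W_n\mathbf 1_{A_n}\Rightarrow\mathcal N(0,\Gamma)$. Hence $W_n\Rightarrow\mathcal N(0,\Gamma)$.

### Step 4. The quadratic approximation

Use the coordinates $a=\ell(x)+u_0/\sqrt k$ and $b_j=g_j+u_j/(\tau\sqrt k)$. Then

$$
a+b^\top(X_i-x)=\ell_i+\frac{u^\top\xi_i-r_i}{\sqrt k},
\qquad r_i:=\sqrt k\,\big\{\ell_i-\ell(x)-g^\top(X_i-x)\big\}.
$$

By (H2) and (2),

$$
r_i=\tfrac12\tau^2\sqrt k\;U_i^\top\nabla^2\ell(x)\,U_i+o(1).
$$

So the $r_i$ are uniformly bounded on $A_n$. By (4) and the moments of $U$,

$$
\frac vk\sum_{i\in N}r_i\xi_i=T_n+o_P(1).
\tag{9}
$$

Now apply (7) and (8), once at $u$ and once at $0$:

$$
\begin{aligned}
L_n(a,b)-L_n(\ell(x),g)
&=u^\top W_n-\frac v{2k}\sum_{i\in N}\big\{(u^\top\xi_i-r_i)^2-r_i^2\big\}+o(1)\\
&=u^\top\Big(W_n+\frac vk\sum_{i\in N}r_i\xi_i\Big)-\tfrac12u^\top\Gamma_nu+o(1).
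\end{aligned}
\tag{10}
$$

Since $\tau\sqrt k\to\infty$, for bounded $u$ and large $n$ each $b_j$ with $g_j\ne0$ has the sign of $g_j$. The penalty then satisfies exactly

$$
\lambda\big(\|b\|_1-\|g\|_1\big)=\frac{\lambda}{\tau\sqrt k}\,J(u).
\tag{11}
$$

Let

$$
F_n(u)=L_n(a,b)-L_n(\ell(x),g)-\lambda\big(\|b\|_1-\|g\|_1\big).
$$

Up to a constant, this is the penalized likelihood in the coordinates $u$. It is continuous and concave. By (2), (5) and (9)–(11), for every fixed $R$,

$$
\sup_{|u|\le R}|F_n(u)-Q_n(u)|\xrightarrow{P}0 .
\tag{12}
$$

### Step 5. The maximizer

Fix $\varepsilon>0$. By (1) and Step 3, $u^*=O_P(1)$. So (12) shows that, with probability tending to one,

$$
|F_n(u)-Q_n(u)|<\tfrac14\gamma\varepsilon^2\qquad\text{whenever }|u-u^*|\le\varepsilon .
$$

The function $Q_n$ is $\gamma$-strongly concave with maximizer $u^*$, so

$$
Q_n(u)\le Q_n(u^*)-\tfrac12\gamma|u-u^*|^2 .
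$$

Together these give $F_n(u)<F_n(u^*)$ on the sphere $|u-u^*|=\varepsilon$. By concavity along rays from $u^*$, the same inequality holds outside the sphere. Thus $F_n$ attains its maximum, and every maximizer lies within $\varepsilon$ of $u^*$.

Finally, by (5), the vectors $\xi_i$, $i\in N$, span $\mathbb R^{p+1}$ with probability tending to one. Since $\psi''>0$, the function $F_n$ is then strictly concave and its maximizer is unique. ∎

### Two extensions with the same proof

*Data-dependent penalties.* The value of $\lambda$ enters only through (11). So $\lambda\ge0$ may depend on the data in any way, provided $\lambda/(\tau\sqrt k)\to D$ in probability.

*Exponential families.* Let $\mu$ be a measure on $\mathbb R$, not concentrated at one point, such that $\psi(t)=\log\int e^{ty}\mu(dy)$ is finite for all $t$. Suppose that, given $X=z$, the response has $\mu$-density $e^{y\ell(z)-\psi(\ell(z))}$. Replace (H2) by twice differentiability of $\ell$ at $x$. Then Theorem A holds with $\pi=\psi'\circ\ell$ and $v=\psi''(\ell(x))$. Indeed, (6) and (7) still hold, and $\psi''$ is continuous and positive. Nothing else about the Bernoulli model was used. This proves the one-parameter extension outlined in [1, Section 2.3], and it also covers Poisson responses.

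## 4. The central limit theorem for general nearest-neighbor sums

The proof above bypasses Theorem 1 of [1], which its authors present as being of independent interest. That result also has an elementary proof. We use a monotonicity argument in the spirit of Ghosh's proof of the Bahadur representation [7].

In this section $Y$ takes values in a finite set, as in [1]. Let $\hat\tau$ be the distance from $x$ to its $k$th nearest neighbor, and put $\bar\rho=(3/2)^{1/p}\tau$. Let $\Psi_n$ be measurable $\mathbb R^q$-valued functions. Assume that, for some $C>0$ and all large $n$,

$$
|\Psi_n(y,z)|\le C\qquad\text{for all }y\text{ and all }|z-x|\le\bar\rho .
$$

For $\rho\le\bar\rho$ define

$$
Z_n(\rho)=\frac1{\sqrt k}\sum_{i=1}^n\Big\{\Psi_n(Y_i,X_i)\mathbf 1_{\{|X_i-x|\le\rho\}}-E\big[\Psi_n(Y,X)\mathbf 1_{\{|X-x|\le\rho\}}\big]\Big\}.
$$

Its values for $\rho>\bar\rho$ are immaterial, since the proof shows that $P(\hat\tau>\bar\rho)\to0$. Put

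$$
\Sigma_n(z)=E\big[\Psi_n(Y,X)\Psi_n(Y,X)^\top\mid X=z\big].
$$

**Theorem B.** *Assume (H1), $k\to\infty$ and $k/n\to0$. Then*

$$
Z_n(\hat\tau)=Z_n(\tau)+o_P(1)=O_P(1).
$$

*If also $V_p^{-1}\int_B\Sigma_n(x+\tau z)\,dz\to\Sigma$, then $Z_n(\hat\tau)\Rightarrow\mathcal N(0,\Sigma)$.*

This contains Theorem 1 of [1]. There, the covariance condition is assumed at every radius $t^{1/p}\tau$ with $t\in[1/2,3/2]$. Here it is needed only at $t=1$, and only for the Gaussian limit.

**Proof.** The function $m(\rho)=nP(|X-x|\le\rho)$ is continuous and nondecreasing, with $m(0)=0$. Formula (3) requires only (H1) and $\tau\to0$. It gives $m(\tau)/k\to1$ and $m(\bar\rho)/k\to3/2$. So for each fixed real $s$ and all large $n$ there is $\rho_s<\bar\rho$ with

$$
m(\rho_s)=k+s\sqrt k .
$$

The number of sample points within distance $\rho_s$ of $x$ is binomial. Its mean is $k+s\sqrt k$, and its variance is at most its mean. For a fixed integer $M\ge1$, Chebyshev's inequality gives

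$$
P\big(\hat\tau\notin[\rho_{-M},\rho_M]\big)\le2/M^2 .
\tag{13}
$$

To prove $Z_n(\hat\tau)-Z_n(\tau)=o_P(1)$, split each coordinate of $\Psi_n$ into its positive and negative parts. We may thus assume that $\Psi_n$ is scalar and nonnegative. For each fixed $s$,

$$
E\big(Z_n(\rho_s)-Z_n(\tau)\big)^2\le C^2\,\frac{|m(\rho_s)-m(\tau)|}{k}\to0 .
\tag{14}
$$

Now $Z_n(\rho)$ is a nondecreasing random function of $\rho$ minus its mean. Between $\rho_s$ and $\rho_{s+1/M}$, that mean increases by at most $C/M$. Hence

$$
Z_n(\rho_s)-\frac CM\le Z_n(\rho)\le Z_n(\rho_{s+1/M})+\frac CM
\qquad\text{for }\rho_s\le\rho\le\rho_{s+1/M}.
$$

Apply (14) at the finitely many multiples of $1/M$ in $[-M,M]$. With (13), this yields

$$
\limsup_n P\big(|Z_n(\hat\tau)-Z_n(\tau)|>2C/M\big)\le2/M^2 .
$$

Letting $M\to\infty$ proves $Z_n(\hat\tau)=Z_n(\tau)+o_P(1)$.

Return to vector-valued $\Psi_n$. The variable $Z_n(\tau)$ is a sum of independent centered vectors, each of norm at most $2C/\sqrt k$. Its covariance matrix is

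$$
\frac1{V_p}\int_B\Sigma_n(x+\tau z)\,\frac{f(x+\tau z)}{f(x)}\,dz+O(k/n).
$$

This is bounded, so $Z_n(\tau)=O_P(1)$. Under the additional hypothesis it tends to $\Sigma$. The Lindeberg condition holds because $2C/\sqrt k\to0$. The Lindeberg–Feller theorem therefore gives $Z_n(\tau)\Rightarrow\mathcal N(0,\Sigma)$. ∎
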